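\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{emp}[thm]{Example}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\res}{res}

\newenvironment{prf}{\noindent {\it Proof.} \ }{\hfill $\Box$\medskip}
\newenvironment{prfn}[1]{\noindent {\it Proof of #1.} \ }{\hfill $\Box$\medskip}

\begin{document}
\title{A remark on intersection numbers and \\ quasi-triviality of the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dubrovin--Yang formula for quasi-triviality of the KdV equation is proved by
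making one substitution in Witten's KdV equation at $t_0=0$.
\end{abstract}

\section{Introduction}
The Korteweg--de Vries (KdV) equation
\be\label{kdv}
u_t = u u_x + \frac{\e^2}{12}u_{xxx}
\ee
can be obtained from the Riemann--Hopf equation
\be\label{hopf}
v_t=v v_x
\ee
by a formal change of the unknown function
$u=v+\frac{\e^2}{24}\p_x^2\log v_x+\mathcal{O}(\e^4)$; see~\cite{BGI,DZ,LZ}.
To say this precisely, write $v_0=v,v_1,v_2,\dots$ for the jet variables, and equip the ring
\[
\A:=C^\infty(v)\bigl[v_1^{\pm1},\log v_1,v_2,v_3,\dots\bigr]
\]
with the grading $\deg v_j=j$, $\deg\log v_1=0$ and with the commuting derivations
\[
\p_x:=\sum_{j\geq0}v_{j+1}\,\p_{v_j},\qquad
\p_t:=\sum_{j\geq0}\p_x^j(vv_1)\,\p_{v_j}.
\]
A {\it quasi-Miura transformation} is a series $u=v+\sum_{k\geq1}\e^k u^{[k]}$ with
$u^{[k]}\in\A$ homogeneous of degree~$k$. It is a {\it quasi-triviality} of the KdV
equation if~\eqref{kdv} holds as an identity in $\A[[\e]]$. It then sends every
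solution of~\eqref{hopf} with $v_x\neq0$ to a formal solution of~\eqref{kdv}.

Dubrovin and Yang~\cite{DY} wrote down this transformation to all orders. We keep their
notation. Let $\Y_n$ be the set of partitions of~$n$. For a partition $\lambda$ with
nonzero parts $\lambda_1,\dots,\lambda_{\ell(\lambda)}$, let $|\lambda|$ be the sum of the
parts and $m(\lambda)!$ the product of the factorials of their multiplicities. For
symbols $q_2,q_3,\dots$ put $q_{\lambda+1}:=\prod_{i=1}^{\ell(\lambda)}q_{\lambda_i+1}$.
The {\it Lagrange numbers} and the {\it $Q$-matrices} are\footnote{This is
Definition~2.5 of~\cite{DY}, which agrees with the tables given there. The condition
$\sum_q\mu^q=\mu$ in the introduction of~\cite{DY} is to be read as a union.}
\be\label{LQ}
L(\mu):=\frac{(-1)^{\ell(\mu)}\,(|\mu|+\ell(\mu))!}{m(\mu)!\,\prod_i(\mu_i+1)!},
\qquad
Q^{\lambda\mu}:=(-1)^{\ell(\lambda)}
\sum_{\substack{\mu^i\in\Y_{\lambda_i},\ 1\leq i\leq\ell(\lambda)\\
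\mu^1\cup\dots\cup\mu^{\ell(\lambda)}=\mu}}\ \prod_{i=1}^{\ell(\lambda)}L(\mu^i),
\ee
where the union collects the parts with their multiplicities.

\begin{thm}[Theorem 1.1 of \cite{DY}]\label{main}
Let $M_1:=\frac1{24}\log v_1$ and
\be\label{Mg}
M_g:=\sum_{\lambda,\mu\in\Y_{3g-3}}\frac{\langle\tau_{\lambda+1}\rangle_g}{m(\lambda)!}
\,Q^{\lambda\mu}\,\frac{v_{\mu+1}}{v_1^{\ell(\mu)+g-1}},\qquad g\geq2,
\ee
with the $\psi$-class intersection numbers $\langle\tau_{\lambda+1}\rangle_g$
of~\eqref{psi}. Then
\be\label{u}
u=v+\p_x^2\sum_{g\geq1}\e^{2g}M_g
\ee
is a quasi-triviality of the KdV equation.
\end{thm}

The subject of this note is the following.

\smallskip

\noindent{\bf Problem.} {\it Prove Theorem~\ref{main} without solving the Riemann--Hopf
equation and without representing the free energy in jet variables.}

\smallskip

The proof in~\cite{DY} starts from the string equation, the dilaton equation and the
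Witten--Kontsevich theorem. Besides the computation of the coefficients, it has three steps.
\begin{itemize}
\item[(i)] The topological solution $v^{\rm top}(t_0,t_1,\dots)$ of the Riemann hierarchy is
constructed and identified with the second $t_0$-derivative of the genus zero free energy.
\item[(ii)] The free energy of each genus $g\geq1$ is shown to be a function of the jets
of~$v^{\rm top}$. This is a form of the Itzykson--Zuber ansatz~\cite{IZ}. Proofs are given
in~\cite{EYY,GJV,ZZ} and in the appendix of~\cite{DY}; the most direct one known to us is
that of Goulden--Jackson--Vakil~\cite[Theorem~3.1]{GJV}.
\item[(iii)] The resulting identity is carried over from $v^{\rm top}$ to an arbitrary
solution by a transcendence property of~$v^{\rm top}$.
\end{itemize}
We start from the same three classical results and need none of the steps (i)--(iii).
The reason is that our substitution goes in the opposite direction: instead of replacing
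the jets by power series in the times, we put $t_0=0$ and replace $t_1,t_2,\dots$ by
rational functions of the jets. The string equation then turns $\p_{t_0}$ into~$\p_x$, and
Witten's KdV equation becomes the required identity in~$\A[[\e]]$.

What we claim as new is only this direct passage. The auxiliary formulae are known,
although we prove them all. Lemma~\ref{lemD} is the hodograph computation of
Liu--Zhang~\cite[Lemma~4.1]{LZ}; for the topological solution it also underlies Zograf's
algorithm~\cite{Zograf} (see also~\cite{OS,HMO}). Lemma~\ref{lemQ} is Lagrange inversion,
in the form used by Zhou~\cite{Zhou} and in~\cite{DY}. The restriction~\eqref{f0} of the
free energy to $t_0=0$ serves in~\cite{GJV} as the initial value for step~(ii), and
in~\cite{DY} to find the coefficients once (ii) is known.

\paragraph{Organization of the paper.}
Section~\ref{sec2} introduces the functions to be substituted. Section~\ref{sec3} recalls
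the facts on intersection numbers. Theorem~\ref{main} is proved in Section~\ref{sec4}, and
Section~\ref{sec5} comments on the converse. Appendix~\ref{app}, which the proof does not
use, treats uniqueness and the higher KdV flows.

\section{Riemann--Hopf equation and $Q$-matrices}\label{sec2}
Define a derivation $D$ of~$\A$ and elements $I_1,I_2,\dots\in\A$ by
\be\label{defI}
D:=\p_t-v\,\p_x,\qquad I_1:=1-\frac1{v_1},\qquad I_{k+1}:=\frac1{v_1}\,\p_x I_k .
\ee
For instance, $I_2=v_2/v_1^3$. One may think of $I_k$ as the $k$th derivative of $v-x$
with respect to~$v$.

\begin{lem}\label{lemD}
We have $Dv=0$, $Dv_1=v_1^2$ and $DI_k=\delta_{k,1}$.
\end{lem}
\begin{prf}
By definition $Dv=0$ and $[D,\p_x]=v_1\p_x$. Hence $Dv_1=v_1^2$ and $DI_1=1$. Moreover
$[D,v_1^{-1}\p_x]=-\p_x+\p_x=0$, so that $DI_k=(v_1^{-1}\p_x)^{k-1}(1)=0$ for $k\geq2$.
\end{prf}

\begin{lem}\label{lemQ}
For every partition $\lambda$,
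\be\label{IQ}
I_{\lambda+1}=\sum_{\mu\in\Y_{|\lambda|}}Q^{\lambda\mu}\,
\frac{v_{\mu+1}}{v_1^{|\lambda|+\ell(\lambda)+\ell(\mu)}}.
\ee
\end{lem}
\begin{prf}
Put $P:=\sum_{j\geq1}v_jz^j/j!$, and let $\res$ denote the coefficient of $z^{-1}$ in a formal
Laurent series. From $\p_xP=\p_zP-v_1$ we get $\p_xP^{-n}=\p_zP^{-n}+nv_1P^{-n-1}$, and so
\[
v_1^{-1}\p_x\res P^{-n}=n\res P^{-n-1}.
\]
As $\res P^{-1}=1-I_1$, induction gives $I_{n+1}=-n!\,\res P^{-n-1}$ for $n\geq1$. Now write
$P=v_1z(1+y)$ with $y=\sum_{j\geq1}\frac{v_{j+1}}{(j+1)!\,v_1}z^j$. The binomial and
multinomial expansions give
\be\label{IL}
I_{n+1}=-\frac1{v_1^{n+1}}\,[z^n]\sum_{\ell\geq0}(-1)^\ell(n+\ell)!\,\frac{y^\ell}{\ell!}
=-\sum_{\mu\in\Y_n}L(\mu)\,\frac{v_{\mu+1}}{v_1^{n+1+\ell(\mu)}}.
\ee
The product of these identities over $n=\lambda_1,\dots,\lambda_{\ell(\lambda)}$ is~\eqref{IQ}.
\end{prf}

\section{Intersection numbers: a short review}\label{sec3}
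Let $\psi_1,\dots,\psi_n$ be the cotangent line classes on the moduli space
$\overline{\mathcal{M}}_{g,n}$ of stable curves. Put
\be\label{psi}
\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g:=
\int_{\overline{\mathcal{M}}_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n},
\ee
which is zero unless $2g-2+n>0$ and $\sum_i(k_i-1)=3g-3$. We normalize the free energy as
\[
F:=\sum_{g,n\geq0}\frac{\e^{2g}}{n!}\sum_{k_1,\dots,k_n\geq0}
\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g\,t_{k_1}\cdots t_{k_n}.
\]
The string and dilaton equations~\cite{Witten} are
\begin{gather}
\p_{t_0}F=\frac{t_0^2}2+\sum_{k\geq0}t_{k+1}\,\p_{t_k}F,\label{string}\\
\langle\tau_1\tau_{k_1}\cdots\tau_{k_n}\rangle_g
=(2g-2+n)\,\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g\quad(2g-2+n>0),
\qquad\langle\tau_1\rangle_1=\frac1{24}.\label{dilaton}
\end{gather}
The only other result we quote is the following one, stated for the first flow alone.

\medskip

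\noindent{\bf Witten--Kontsevich Theorem (\cite{Witten,Kontsevich}).}
{\it The series $U:=\p_{t_0}^2F$ satisfies}
\be\label{WK}
\p_{t_1}U=U\,\p_{t_0}U+\frac{\e^2}{12}\,\p_{t_0}^3U.
\ee

Let us restrict \eqref{string} and~\eqref{dilaton} to $t_0=0$. Denote
\[
f_n:=\bigl(\p_{t_0}^nF\bigr)\big|_{t_0=0},\qquad p:=\frac1{1-t_1},\qquad
S:=p\sum_{k\geq1}t_{k+1}\,\p_{t_k}.
\]

\begin{lem}\label{lemf}
The series $f_n$ are given by
\begin{align}
&f_0=\frac{\e^2}{24}\log p+\sum_{g\geq2}\e^{2g}\sum_{\lambda\in\Y_{3g-3}}
\frac{\langle\tau_{\lambda+1}\rangle_g}{m(\lambda)!}\,p^{2g-2+\ell(\lambda)}\,t_{\lambda+1},
\label{f0}\\
&f_{n+1}=Sf_n+\delta_{n,2}\,p,\qquad n\geq0.\label{fn}
\end{align}
\end{lem}
\begin{prf}
The coefficient of $\e^{2g}t_1^a\,t_{\lambda+1}$ in $f_0$ is
$\langle\tau_1^a\tau_{\lambda+1}\rangle_g/(a!\,m(\lambda)!)$, and it vanishes unless
$|\lambda|=3g-3$. So genus zero does not contribute. In genus one $\lambda$ is empty,
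and~\eqref{dilaton} gives $\langle\tau_1^a\rangle_1=(a-1)!/24$ for $a\geq1$. For $g\geq2$ it gives
\[
\langle\tau_1^a\tau_{\lambda+1}\rangle_g=N(N+1)\cdots(N+a-1)\,
\langle\tau_{\lambda+1}\rangle_g,\qquad N=2g-2+\ell(\lambda).
\]
Summation over $a$ yields~\eqref{f0}. Next, apply $\p_{t_0}^n$ to~\eqref{string} and put
$t_0=0$. The result is $(1-t_1)f_{n+1}=\delta_{n,2}+\sum_{k\geq1}t_{k+1}\p_{t_k}f_n$,
which is~\eqref{fn}.
\end{prf}

\section{Solution to the Problem}\label{sec4}
\begin{prfn}{Theorem~\ref{main}}
We substitute $I_k$ for $t_k$, $k\geq1$. This is done on the subring
\[
\B:=\QQ[p,\log p,t_2,t_3,\dots]\subset\QQ[[t_1,t_2,\dots]].
\]
It is preserved by $S$ and $\p_{t_1}$, so all $f_n$ lie in $\B[[\e]]$ by Lemma~\ref{lemf}.
Its generators are algebraically independent, the logarithm being a transcendental function.
Hence there is a ring homomorphism
\[
\phi:\B\to\A,\qquad p\mapsto v_1,\quad\log p\mapsto\log v_1,\quad t_k\mapsto I_k~~(k\geq2),
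\]
which we apply to series in $\e$ coefficientwise. It satisfies
\be\label{key}
\phi\circ S=\p_x\circ\phi,\qquad\phi\circ\p_{t_1}=D\circ\phi.
\ee
Indeed, by the chain rule it suffices to check this on $p$ and on $t_k$, $k\geq2$,
where~\eqref{defI} and Lemma~\ref{lemD} give
\begin{align*}
&\phi(Sp)=\phi(p^3t_2)=v_2=\p_xv_1, &&\phi(St_k)=v_1I_{k+1}=\p_xI_k,\\
&\phi(\p_{t_1}p)=\phi(p^2)=v_1^2=Dv_1, &&\phi(\p_{t_1}t_k)=0=DI_k.
\end{align*}

By \eqref{f0} and~\eqref{IQ} we have $\phi(f_0)=\sum_{g\geq1}\e^{2g}M_g$, since for $g\geq2$ the
exponent of $v_1$ is
\[
\bigl(2g-2+\ell(\lambda)\bigr)-\bigl(3g-3+\ell(\lambda)+\ell(\mu)\bigr)=-(\ell(\mu)+g-1).
\]
With $u$ as in~\eqref{u}, formulae \eqref{fn} and~\eqref{key} now give
\[
\phi(f_2)=u-v,\qquad\phi(f_3)=\p_x(u-v)+v_1=u_x,\qquad\phi(f_5)=u_{xxx},
\]
and $\phi(\p_{t_1}f_2)=D(u-v)=u_t-vu_x$. At $t_0=0$ equation~\eqref{WK} reads
$\p_{t_1}f_2=f_2f_3+\frac{\e^2}{12}f_5$. Its image under $\phi$ is
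\[
u_t-vu_x=(u-v)\,u_x+\frac{\e^2}{12}\,u_{xxx},
\]
and this is~\eqref{kdv}. Finally, $\deg M_g=2g-2$, so \eqref{u} is a quasi-Miura
transformation.
\end{prfn}

\begin{emp}
In genus two, $\langle\tau_4\rangle_2=\frac1{1152}$,
$\langle\tau_3\tau_2\rangle_2=\frac{29}{5760}$ and $\langle\tau_2^3\rangle_2=\frac7{240}$. From
\[
I_2=\frac{v_2}{v_1^3},\qquad I_3=\frac{v_3}{v_1^4}-\frac{3v_2^2}{v_1^5},\qquad
I_4=\frac{v_4}{v_1^5}-\frac{10v_2v_3}{v_1^6}+\frac{15v_2^3}{v_1^7}
\]
we recover the familiar expression
\[
M_2=\frac{v_1^3I_4}{1152}+\frac{29\,v_1^4I_3I_2}{5760}+\frac{7\,v_1^5I_2^3}{1440}
=\frac{v_4}{1152\,v_1^2}-\frac{7\,v_2v_3}{1920\,v_1^3}+\frac{v_2^3}{360\,v_1^4}.
\]
\end{emp}

\section{Conclusion}\label{sec5}
Put $E:=\p_{t_1}U-U\p_{t_0}U-\frac{\e^2}{12}\p_{t_0}^3U$. Using only the string and dilaton
equations, Section~\ref{sec4} established the identity
\[
\phi\bigl(E|_{t_0=0}\bigr)=u_t-uu_x-\frac{\e^2}{12}u_{xxx}.
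\]
It can be read in two directions.

\medskip

\noindent a) {\em From Witten's equation to quasi-triviality.} If $E=0$, then
Theorem~\ref{main} holds.

\medskip

\noindent b) {\em From quasi-triviality to Witten's equation.} By~\eqref{IL},
\be\label{tri}
I_k-\frac{v_k}{v_1^{k+1}}\in\QQ\bigl[v_1^{-1},v_2,\dots,v_{k-1}\bigr],\qquad k\geq2,
\ee
so $\phi$ is injective, and Theorem~\ref{main} implies $E|_{t_0=0}=0$. The derivation
$X:=\p_{t_0}-\sum_{k\geq0}t_{k+1}\p_{t_k}$ satisfies $[X,\p_{t_0}]=0$,
$[X,\p_{t_1}]=\p_{t_0}$ and, by~\eqref{string}, $XU=1$. Therefore
$XE=\p_{t_0}U-\p_{t_0}U=0$, that is, $\p_{t_0}E=SE$. By induction all Taylor coefficients of
$E$ in~$t_0$ vanish. Thus any proof of Theorem~\ref{main} either quotes~\eqref{WK}, as
\cite{DY} and this note do, or reproves it.

\appendix

\section{Uniqueness and the higher flows}\label{app}
It is also stated in~\cite{DY} that the quasi-triviality is unique and serves the whole
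hierarchy. For completeness we prove both statements, by the argument of
Liu--Zhang~\cite[Section~4]{LZ}. Uniqueness requires a normalization, because the shift
$x\mapsto x+c\,\e$ adds $cv_1$ to~$u^{[1]}$.

\begin{lem}\label{lemker}
If $h\in\A$ is homogeneous of degree at least~$2$ and $\p_th=\p_x(vh)$, then $h=0$.
\end{lem}
\begin{prf}
The equation says that $Dh=v_1h$, or $D(h/v_1)=0$. By~\eqref{tri}, $\A$ is the polynomial ring
in $I_2,I_3,\dots$ over $C^\infty(v)[v_1^{\pm1},\log v_1]$. By Lemma~\ref{lemD}, $D$ acts on
such a polynomial by applying $v_1^2\p_{v_1}$ to its coefficients. Hence
$h/v_1\in C^\infty(v)[I_2,I_3,\dots]$. Since $\deg I_k=-1$ for $k\geq2$, this ring has no
nonzero homogeneous element of positive degree.
\end{prf}

\begin{cor}
{\rm a)} The series \eqref{u} is the only quasi-triviality of~\eqref{kdv} with $u^{[1]}=0$.

{\rm b)} Let $u_s=K(u)=b(u)u_x+\sum_{k\geq1}\e^kK^{[k]}(u)$ be a flow commuting
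with~\eqref{kdv}, where $K^{[k]}$ is a homogeneous differential polynomial of degree $k+1$;
for example, any flow of the KdV hierarchy. Then \eqref{u} transforms $v_s=b(v)v_x$ into
this flow.
\end{cor}
\begin{prf}
a) Suppose that two such series differ by $\e^kh+\mathcal{O}(\e^{k+1})$ with $h\neq0$. Then
$\deg h=k\geq2$, and subtracting the two KdV equations gives $\p_th=\p_x(vh)$. This
contradicts Lemma~\ref{lemker}.

b) The derivation $\p_s:=\sum_{j\geq0}\p_x^j(b(v)v_1)\,\p_{v_j}$ commutes with $\p_x$. It also
commutes with $\p_t$, as $\p_s\p_tv=\p_x(v\,b(v)v_1)=\p_t\p_sv$. So $R=\p_su$ solves the
linearized equation
\[
\p_tR=\p_x(uR)+\frac{\e^2}{12}\,\p_x^3R.
\]
So does $R=K(u)$, because the flow commutes with~\eqref{kdv}. The difference $\p_su-K(u)$
vanishes at $\e=0$, and its coefficient of $\e^k$ has degree $k+1$. A lowest nonzero
coefficient would again contradict Lemma~\ref{lemker}.
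\end{prf}

\end{document}
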